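# Yang-Mills Instantons in a Fluctuating de Sitter Spacetime: the Exact One-Loop Graviton Correction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Yang-Mills instantons on Euclidean de Sitter spacetime are quantised at one loop, with every mode of the gauge field and of the metric included. The determinant of the coupled graviton-gluon operator is reduced exactly to the uncoupled determinants. The reduction holds for any compact gauge group, any instanton number and any point of the moduli space, and for any strength of the mixing. It is found that gravitons multiply the fixed-background tunnelling weight by the exponential of three explicit local terms. They produce no non-local correction, no logarithm and no additional phase. The single-instanton amplitude is given as a one-dimensional integral of elementary functions. The calculation is then extended to other Einstein backgrounds, where the whole non-local effect of the mixing is a finite-dimensional determinant. This is evaluated for self-dual flux on $S^2\times S^2$.

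## I. Introduction

A self-dual Yang-Mills (YM) field has no energy-momentum tensor. An instanton [1] placed on an Einstein space is therefore an exact solution of the Einstein-Yang-Mills equations [2]. Kim and Kim [3] used this fact to treat de Sitter spacetime as a fixed background. They quantised the SO(4)-invariant mode of one SU(2) instanton and concluded that quantum effects enhance the inter-vacua tunnelling amplitude.

Much more is known as long as the metric is kept fixed. The full one-instanton determinant has been computed in flat space [4] and on $S^4$ [5]. Its conformal properties and the resulting amplitude on the sphere were studied in [6], and multi-instanton determinants are reviewed in [7]. On the gravitational side, the one-loop sphere partition function and its phase are known in the topologically trivial sector [8,9].

These two sets of results cannot simply be multiplied. The vanishing of the energy-momentum tensor does not prevent gravitons from mixing with gluons. For an instanton of proper size $\varrho$ the mixing is measured by $G/g_c^2\varrho^2$, where $G$ is Newton's constant and $g_c$ is the gauge coupling. All powers of this ratio are of one-loop order. At weak coupling it can be large even when $\varrho$ is far above the Planck length. For the mixed loops, the divergences [10] and some four-point amplitudes [11] have been studied. To our knowledge their finite part in an instanton background has not been obtained.

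We obtain it here. Let $dZ_k$ be the one-loop weight on the moduli space of instanton number $k$ on $S^4$, and let $Z_0$ be the one-loop partition function of the trivial sector. In de Donder and background Feynman gauges, with zeta-function regularisation, we shall show that

$$
\frac{dZ_k}{Z_0}=e^{-\mathcal A/2}\left(\frac{dZ_k}{Z_0}\right)_{\text{fixed metric}},\tag{1}
$$

$$
\mathcal A=\frac{16\pi G\Lambda}{g_c^2}\,k+\frac{G}{4\pi g_c^2}\int (D_\rho F^a_{\mu\nu})^2+\frac{G^2}{g_c^4}\int (F^a\!\cdot F^b)(F^a\!\cdot F^b).\tag{2}
$$

Here $F^a\!\cdot F^b=F^a_{\mu\nu}F^{b\mu\nu}$, and $\int$ includes the volume element. The series in the mixing thus stops at second order, and what remains has the form of a finite local counterterm.

Sect. II sets up the fluctuation problem, and sect. III collects what is needed about the classical solutions. Zero and negative modes are treated in sect. IV. Sect. V derives eqs. (1) and (2), checks them against an exact spectrum and extends them to other backgrounds. Sect. VI discusses the results and their limits.

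## II. General Formalism

The Euclidean action is

$$
I=-\frac1{16\pi G}\int(R-2\Lambda)+\frac1{4g_c^2}\int F^2,\qquad F^2=F^a\!\cdot F^a .\tag{3}
$$

In all norms, tensor indices are summed without combinatorial factors. Put $F^-=\frac12(F-\tilde F)$ and $k=\frac1{32\pi^2}\int F^a\!\cdot\tilde F^a$. For every metric the YM part of eq. (3) equals

$$
I_{YM}=\frac{8\pi^2k}{g_c^2}+\frac1{2g_c^2}\int(F^-)^2 .\tag{4}
$$

The background is a compact oriented four-manifold with $R_{\mu\nu}=\Lambda g_{\mu\nu}$, carrying a smooth connection $A$ with $F^-=0$. Euclidean de Sitter spacetime is the sphere of radius $\ell=\sqrt{3/\Lambda}$. Anti-instantons are covered by reversing the orientation.

We perturb the fields by

$$
\delta g_{\mu\nu}=\sqrt{32\pi G}\,\big(\phi_{\mu\nu}+\tfrac14 g_{\mu\nu}h\big),\qquad \delta A=g_c\,a,
$$

with $\phi$ traceless. The first term of eq. (4) is topological and $F^-$ vanishes on the background. Hence only the first variation of $F^-$ enters the quadratic action.

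The Hodge dual on two-forms is conformally invariant, so $h$ drops out. A traceless $\delta g$ changes $\tilde F$ by minus the dual of the matrix anticommutator $\{\delta g,F\}$. This two-form is anti-self-dual, as eq. (6) will show. Therefore

$$
\delta F^-=g_c\left[(d_Aa)^-+B\phi\right],\qquad B\phi=-\lambda\{\phi,F\},\qquad \lambda^2=\frac{8\pi G}{g_c^2}.\tag{5}
$$

To make $B$ explicit we use the 't Hooft matrices, which obey $\{\eta^i,\eta^j\}=-2\delta^{ij}$ and $[\eta^i,\bar\eta^p]=0$. Orthonormal bases of self-dual forms, anti-self-dual forms and traceless symmetric tensors are $\frac12\eta^i$, $\frac12\bar\eta^p$ and $\frac12\eta^i\bar\eta^p$. With $F^a=\frac12f^a_i\eta^i$ one finds

$$
(B\phi)^a_p=\lambda f^a_i\,\phi_{ip}.\tag{6}
$$

The index $p$ is a spectator, so that

$$
\begin{aligned}
\operatorname{tr}B^*B&=3\lambda^2F^2,\qquad \operatorname{tr}\nabla_\mu B^*\nabla^\mu B=3\lambda^2(DF)^2,\\
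\operatorname{tr}(B^*B)^2&=3\lambda^4(F^a\!\cdot F^b)(F^a\!\cdot F^b).
\end{aligned}\tag{7}
$$

Now add the de Donder gauge-fixing term and the term $\frac12\int(D^\mu a_\mu)^2$. Define $Ta=(D^\mu a_\mu,\,(d_Aa)^-)$, and regard $B\phi$ as lying in the second component. With the standard expansion of the Einstein action [8,9], the quadratic action is

$$
I_2=\tfrac12\langle\phi,\Delta_2\phi\rangle+\tfrac12\|Ta+B\phi\|^2-\tfrac18\langle h,(-\nabla^2-2\Lambda)h\rangle ,\tag{8}
$$

where $\Delta_2=-\nabla^2+U_2$ and $(U_2\phi)_{\mu\nu}=-2R_{\mu\rho\nu\sigma}\phi^{\rho\sigma}$. Because $F^-=0$, the Weitzenböck formula of Atiyah, Hitchin and Singer [12] gives

$$
TT^*=\Delta_0\oplus\Delta_-,\qquad \Delta_0=-D^2,\qquad \Delta_-=-D^2+U_-,\qquad U_-=\tfrac13R-2W^- .\tag{9}
$$

These operators act on adjoint-valued scalars and anti-self-dual forms respectively, and $W^-$ is the anti-self-dual Weyl curvature. On the sphere

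$$
U_2=2/\ell^2,\qquad U_-=4/\ell^2,\qquad R=12/\ell^2 .\tag{10}
$$

The operator acting on $(\phi,a)$, and its counterpart without mixing, are

$$
L=\begin{pmatrix}\Delta_2+B^*B& B^*T\\ T^*B& T^*T\end{pmatrix},\qquad L_0=\begin{pmatrix}\Delta_2&0\\0&T^*T\end{pmatrix}.\tag{11}
$$

Both are self-adjoint operators of Laplace type.

The ghosts bring no further mixing. Fix the YM symmetry first, at given metric, which produces $\det'\Delta_0$. What remains is a diffeomorphism-invariant functional of the metric, and the de Donder condition does not contain $a$. Its ghosts and the volume of the isometry group are then those of pure gravity. (If both symmetries are fixed together, the ghost operator is block triangular with the same diagonal blocks.) Including a vacuum angle $\theta$, we have

$$
dZ_k=\mathcal C\,e^{-8\pi^2k/g_c^2+ik\theta}\;{\det}'\Delta_0\;({\det}'L)^{-1/2}\,d\nu .\tag{12}
$$

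Primes omit zero modes. The measure $d\nu$ is induced by the norm on $\ker L$ and is divided by the volume of the group of gauge transformations fixing $A$. The factor $\mathcal C$ contains the classical Einstein action, the $h$ integral, the vector ghosts and the isometry volume, and it does not depend on $A$. The fixed-metric weight is obtained by dropping $\mathcal C$ and replacing $L$ by $T^*T$.

The variation (5) is familiar in geometry from the generic-metric theorem of Freed and Uhlenbeck [13]. Our concern is its effect on the determinant.

## III. Classical Instanton Solutions

The general argument will use only self-duality. For the single-instanton amplitude we also need the invariants in eq. (2) explicitly.

In stereographic coordinates, after a rotation of the sphere, the metric and the instanton are

$$
ds^2=\Omega^2dx^2,\quad \Omega=\frac{2\ell}{1+x^2},\qquad A^a_\mu=\frac{2\eta^a_{\mu\nu}x^\nu}{x^2+\rho^2},\quad \rho=e^{\chi}.\tag{13}
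$$

The moduli space is hyperbolic five-space, and $\chi\ge0$ is the distance from its SO(5)-invariant point. The solution of [3] is, up to orientation, the point $\chi=0$, written in the conformal time $\ln|x|$. Large $\chi$ describes an instanton of proper size $\varrho\simeq2\ell e^{-\chi}$.

Set $\ell=1$ for the moment. In an orthonormal frame

$$
f^a_i=-2u^2\delta^a_i,\qquad u=\frac{\rho(1+x^2)}{x^2+\rho^2},\qquad -\nabla^2u+2u=2u^3 .\tag{14}
$$

The last equation holds because $u^2ds^2$ is again a unit round metric.

The spin connection on the index $i$ equals $A$ at $\rho=1$, and $A$ differs from it by $-\eta^a_{\mu\nu}\partial_\nu\ln u$. The parts of $Df$ symmetric and antisymmetric in $(a,i)$ then contribute $48u^2|\nabla u|^2$ and $24u^2|\nabla u|^2$ to $(DF)^2$. Multiplying the last equation of (14) by $u^3$ and integrating gives $\int(DF)^2=48\int(u^6-u^4)$. Also $F^a\!\cdot F^b=4u^4\delta^{ab}$.

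In terms of the polar angle $\vartheta$ of the metric $u^2ds^2$, one has $u=\cosh\chi+\sinh\chi\cos\vartheta$. The volume of that metric is $8\pi^2/3$, and its averages of $\cos^2\vartheta$ and $\cos^4\vartheta$ are $1/5$ and $3/35$. Restoring $\ell$, we get

$$
\begin{aligned}
\int(DF)^2&=\frac{768\pi^2}{5\ell^2}\sinh^2\chi,\\
\int(F^a\!\cdot F^b)(F^a\!\cdot F^b)&=\frac{128\pi^2}{\ell^4}\Big(1+\frac{16}5\sinh^2\chi+\frac{16}7\sinh^4\chi\Big).
\end{aligned}\tag{15}
$$

## IV. Zero modes and negative modes in the instanton background

Let $\Pi$ be the orthogonal projector onto $\ker\Delta_-$. A superscript $+$ will denote the Moore-Penrose inverse. Put $a'=a+T^+B\phi$. Then $Ta+B\phi=Ta'+\Pi B\phi$, and the two terms on the right are orthogonal. Hence

$$
\langle(\phi,a),L(\phi,a)\rangle=\langle\phi,(\Delta_2+B^*\Pi B)\phi\rangle+\|Ta'\|^2 .\tag{16}
$$

On the sphere, eq. (10) gives $\Delta_2\ge2/\ell^2$ and $\Delta_-\ge4/\ell^2$ for every instanton. Thus $\Pi=0$, the operator $L$ is non-negative, and $\ker L=0\oplus\ker T$.

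It follows that $d\nu$ in eq. (12) is exactly the fixed-metric measure. Moreover, apart from $e^{ik\theta}$, every instanton sector carries the same phase as pure gravity on $S^4$.

Eq. (16) does not yet determine $\det'L$. The shift $a\to a'$ is non-local and changes the spectrum, so its formally trivial Jacobian has to be examined with a regulator in place.

## V. Quantisation of the instanton

### (1) The graviton-gluon determinant

In this subsection the Einstein background is arbitrary. For large real $z$ let $\Gamma(z)=\ln\det(L+z)$ be defined by the zeta function, and define $\Gamma_0(z)$ from $L_0$ in the same way. We use three standard properties [14].

(i) $\Gamma'''(z)=2\operatorname{Tr}(L+z)^{-3}$.

(ii) $e^{\Gamma(z)}$ extends to an entire function, equal to $z^{\dim\ker L}(\det'L+O(z))$ near $z=0$.

(iii) If $\operatorname{Tr}e^{-tL}=a_0t^{-2}+a_2t^{-1}+a_4+O(t)$, then as $z\to\infty$

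$$
\Gamma(z)=\tfrac12a_0z^2(\ln z-\tfrac32)-a_2z(\ln z-1)+a_4\ln z+O(1/z).\tag{17}
$$

There is no constant term in eq. (17). We shall use this to fix a constant of integration, a device taken from [14].

**A. Reduction to the graviton sector**

Since $T(T^*T+z)^{-1}T^*=1-z(TT^*+z)^{-1}$, the Schur complement of the gluon block of $L+z$ is

$$
\Delta_2+z+zB^*(\Delta_-+z)^{-1}B=(\Delta_2+z)\big(1+zK(z)\big),\tag{18}
$$

where

$$
K(z)=(\Delta_2+z)^{-1}B^*(\Delta_-+z)^{-1}B .\tag{19}
$$

The explicit factor of $z$ is what will remove the non-local terms. The operator $K$ is not of trace class, so we proceed by truncation.

Let $B_n$ be $B$ projected on both sides onto eigenvalues of $\Delta_2$ and $\Delta_-$ not exceeding $n$. Define $L_{(n)}$ and $K_n$ with $B_n$ in place of $B$. Then $L_{(n)}$ differs from $L_0$ only on a finite-dimensional invariant subspace, and linear algebra gives

$$
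2\operatorname{Tr}\big[(L_{(n)}+z)^{-3}-(L_0+z)^{-3}\big]=\partial_z^3\big[z\operatorname{Tr}K_n+\ln{\det}_2(1+zK_n)\big].\tag{20}
$$

Here ${\det}_2(1+X)=\det[(1+X)e^{-X}]$, which is continuous in the Hilbert-Schmidt norm [15].

To let $n\to\infty$, recall that resolvents of Laplace-type operators in four dimensions lie in the Schatten class $S_3$. The $B_n$ are uniformly bounded and converge strongly to $B$, as do their adjoints. Their products with a fixed operator in $S_p$ therefore converge in $S_p$ [15]. By Hölder's inequality, $K_n\to K$ in $S_{3/2}\subset S_2$ and $K_n'\to K'$ in trace norm, locally uniformly in complex $z$. The right side of eq. (20) contains only derivatives of $\operatorname{Tr}K_n$, so it converges.

On the left side put $Q=(L_0+z)^{-1/2}\in S_6$ and $V_n=Q(L_{(n)}-L_0)Q$. Since $Q$ is compact and $T(T^*T+z)^{-1/2}$ is a contraction, $V_n$ converges in norm, with $\|V_n\|\le\frac12$ for large $z$. Thus $(L_{(n)}+z)^{-1}=Q(1+V_n)^{-1}Q$ converges to $(L+z)^{-1}$ in $S_3$.

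Using (i) and integrating three times, we obtain

$$
\Gamma(z)-\Gamma_0(z)=\mathcal A+c_1z+c_2z^2+z\,\tau(z)+\ln{\det}_2\big(1+zK(z)\big).\tag{21}
$$

Here $\tau$ is any primitive of $\operatorname{Tr}K'$, and $\mathcal A,c_1,c_2$ are constants of integration.

**B. The constant of integration**

We compare the two sides of eq. (21) at large $z$. Writing the resolvents as proper-time integrals gives

$$
\tau'(z)=-\int_0^\infty\! dt\,e^{-tz}j(t),\qquad j(t)=t^2\!\int_0^1\!dv\operatorname{Tr}\big[e^{-vt\Delta_2}B^*e^{-(1-v)t\Delta_-}B\big].\tag{22}
$$

By Duhamel's formula, $j(t)$ is the coefficient of $\epsilon^2$ in the heat trace of the auxiliary operator

$$
-\nabla^2-E,\qquad E=-\begin{pmatrix}U_2&\epsilon B^*\\ \epsilon B&U_-\end{pmatrix}.
$$

According to Gilkey's formula [16], the terms of this heat trace that are non-linear in $E$ are

$$
\frac1{16\pi^2}\int\operatorname{tr}\Big[\tfrac12E^2+t\Big(\tfrac16E^3+\tfrac1{12}RE^2-\tfrac1{12}\nabla_\mu E\nabla^\mu E\Big)\Big]+O(t^2).\tag{23}
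$$

Hence $16\pi^2j(t)=\beta_0+\beta_1t+O(t^2)$, with $\beta_0=\int\operatorname{tr}B^*B$ and

$$
\beta_1=-\int\operatorname{tr}\Big[\tfrac16\nabla_\mu B^*\nabla^\mu B+\tfrac12U_2B^*B+\tfrac12B^*U_-B-\tfrac16RB^*B\Big].\tag{24}
$$

Up to a multiple of $z$, it follows that

$$
z\,\tau(z)=\frac{-\beta_0\,z\ln z+\beta_1}{16\pi^2}+O(1/z).\tag{25}
$$

For the last term of eq. (21), note that $zK$ is similar to a non-negative operator of norm $O(1/z)$. For $x\ge0$ one has $|\ln(1+x)-x+\frac12x^2|\le\frac13x^3$. Applied to the eigenvalues, this gives

$$
\ln{\det}_2(1+zK)=-\tfrac12z^2\operatorname{Tr}K^2\,\big[1+O(1/z)\big].
$$

The leading large-$z$ term of $\operatorname{Tr}K^2$ is the phase-space integral of its principal symbol $(p^2+z)^{-4}(B^*B)^2$. Since $\int\frac{d^4p}{(2\pi)^4}(p^2+z)^{-4}=1/(96\pi^2z^2)$, we find

$$
\lim_{z\to\infty}\ln{\det}_2(1+zK)=-\frac1{192\pi^2}\int\operatorname{tr}(B^*B)^2 .\tag{26}
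$$

Two conclusions follow from eq. (17). First, the right side of eq. (21) has no term proportional to $z^0\ln z$. Thus $a_4(L)=a_4(L_0)$, and the mixing produces no logarithmic divergence. Second, the constant terms on the right must cancel, which gives

$$
\mathcal A=\frac1{16\pi^2}\int\operatorname{tr}\Big[\tfrac16\nabla_\mu B^*\nabla^\mu B+\tfrac12U_2B^*B+\tfrac12B^*U_-B-\tfrac16RB^*B+\tfrac1{12}(B^*B)^2\Big].\tag{27}
$$

### (2) The tunnelling amplitude in de Sitter spacetime

**A. Arbitrary instanton number**

On the sphere, $K(z)$ and $\tau(z)$ are analytic for $\operatorname{Re}z>-2/\ell^2$. We may therefore exponentiate eq. (21) and continue it to $z=0$, where every term on the right except $\mathcal A$ vanishes. By sect. IV, $L$ and $L_0$ have the same kernel. Property (ii) then yields

$$
{\det}'L=e^{\mathcal A}\,\det\Delta_2\;{\det}'(T^*T).\tag{28}
$$

Since $a_4$ and the number of zero modes agree for $L$ and $L_0$, the renormalisation scale cancels from this relation.

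Inserting eqs. (7) and (10) into eq. (27) gives

$$
\mathcal A=\frac1{16\pi^2}\int\Big[\frac{3\lambda^2}{\ell^2}F^2+\frac{\lambda^2}2(DF)^2+\frac{\lambda^4}4(F^a\!\cdot F^b)(F^a\!\cdot F^b)\Big].
$$

With $\int F^2=32\pi^2k$, this is eq. (2). Finally, $\mathcal C$ and $\det\Delta_2$ cancel between eq. (12) and $Z_0$. This establishes eq. (1) for every instanton on $S^4$.

**B. The single instanton**

For SU($N$) we quote the fixed-metric weight. It is the flat-space density [4] multiplied by the conformal anomaly factor [5,6]:

$$
\Big(\frac{dZ_1}{Z_0}\Big)_{\text{fixed metric}}=C_N\Big(\frac{8\pi^2}{g_c^2}\Big)^{2N}e^{-8\pi^2/g_c^2(\mu)+i\theta}\exp\Big[b\!\int\! d^4x\,q\ln(\mu\rho\,\Omega)\Big]\frac{d^4x_0\,d\rho}{\rho^5}.\tag{29}
$$

Here $b=11N/3$, and $q=6\rho^4/\{\pi^2[(x-x_0)^2+\rho^2]^4\}$ is the topological charge density. In the Pauli-Villars scheme, which agrees with the zeta scheme by eq. (17),

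$$
C_N=\frac{2e^{5/6}}{\pi^2(N-1)!\,(N-2)!}\exp\Big\{N\Big[4\zeta_R'(-1)-\frac53\ln2+\frac5{36}\Big]\Big\},
$$

with $\zeta_R$ the Riemann zeta function.

By SO(5) invariance we may set $x_0=0$ and replace $d^4x_0\,d\rho/\rho^5$ by $\frac{8\pi^2}3\sinh^4\chi\,d\chi$. With $r=\rho^2$, an integration by parts gives

$$
\int d^4x\,q\ln(1+x^2)=\int_0^\infty\frac{r(1+3v)\,dv}{(1+v)^3(1+rv)}=\frac{r^2(r-3)\ln r}{(r-1)^3}+\frac{2r}{(r-1)^2}.
$$

The anomaly factor is therefore $(2\mu\ell)^be^{-bw(\chi)}$, where

$$
w(\chi)=\chi\coth\chi-\frac{\chi\coth\chi-1}{2\sinh^2\chi}.\tag{30}
$$

Put $\gamma=8\pi G/(g_c^2\ell^2)$. Eqs. (2) and (15) give

$$
\mathcal A(\chi)=\gamma\Big(6+\frac{24}5\sinh^2\chi\Big)+2\gamma^2\Big(1+\frac{16}5\sinh^2\chi+\frac{16}7\sinh^4\chi\Big).\tag{31}
$$

The complete one-loop tunnelling amplitude, gravitons included, is then

$$
\frac{Z_1}{Z_0}=\frac{8\pi^2}3\,C_N\Big(\frac{8\pi^2}{g_c^2}\Big)^{2N}(2\mu\ell)^b\,e^{-8\pi^2/g_c^2(\mu)+i\theta}\int_0^\infty d\chi\,\sinh^4\chi\;e^{-bw(\chi)-\mathcal A(\chi)/2}.\tag{32}
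$$

Since $b>4$ and $w\sim\chi$ at large $\chi$, the integral converges with or without $\mathcal A$.

**C. A check from the exact spectrum**

Take SU(2), $\chi=0$ and $\ell=1$. By eqs. (6) and (14), $B$ is $2\sqrt\gamma$ times a covariantly constant isometry between the two rank-nine bundles. Let $\phi$ be a traceless eigentensor of $-\nabla^2+3$ with eigenvalue $y$. On the span of $\phi$ and $T^*B\phi$,

$$
L=\begin{pmatrix}y-1+4\gamma&2\sqrt{\gamma(y+1)}\\2\sqrt{\gamma(y+1)}&y+1\end{pmatrix}.\tag{33}
$$

The rest of the spectrum does not depend on $\gamma$. The eigenvalues of eq. (33) are $\sqrt{y^2-1}\,e^{\pm\alpha_\gamma}$, with $\cosh\alpha_\gamma=(y+2\gamma)/\sqrt{y^2-1}$. At large $y$ we have $\alpha_\gamma^2-\alpha_0^2=4\gamma/y-4\gamma^2/(3y^2)+O(y^{-3})$, so

$$
\zeta_L(s)-\zeta_{L_0}(s)=s^2\sum_y\Big(4\gamma\,y^{-s-1}-\frac{4\gamma^2}3\,y^{-s-2}\Big)+O(s^2).
$$

From $\sum_ye^{-ty}=\frac32(t^{-2}-t^{-1}+\dots)$, the sums $\sum y^{-s-1}$ and $\sum y^{-s-2}$ have poles $-3/(2s)$ and $3/(2s)$. Hence

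$$
\ln{\det}'L-\ln{\det}'L_0=6\gamma+2\gamma^2 .
$$

This agrees with eq. (31) at $\chi=0$, and it uses neither eq. (21) nor eq. (23).

### (3) Other Einstein backgrounds

On a general background $\Delta_-$ may have a kernel, and a non-local correction then survives. Let $P$ project onto $\ker\Delta_2$. We assume that $\Delta_2$ has no transverse-traceless zero modes.

Every remaining zero mode is the traceless part of some $\nabla_{(\mu}\xi_{\nu)}$. The equation $F^-=0$ is diffeomorphism invariant, so eq. (5) shows that $B\phi$ lies in the range of $(d_A\,\cdot)^-$ for any such $\phi$. Thus $\Pi BP=0$.

Consequently $K(z)$ has only a simple pole at $z=0$, with the finite-rank residue

$$
K_0=PB^*\Delta_-^+B+\Delta_2^+B^*\Pi B .
$$

As $z\to0$ we have $z\tau\to\operatorname{Tr}K_0$. The exponential of eq. (21) therefore tends to $e^{\mathcal A}\det(1+K_0)$. The operator $K_0$ is block triangular with respect to $P$, so $\det(1+K_0)=\det\mathcal G\,\det\mathcal N$, where

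$$
\mathcal G=1+PB^*\Delta_-^+BP\ \ \text{on }\ker\Delta_2,\qquad \mathcal N=1+\Pi B\Delta_2^+B^*\Pi\ \ \text{on }\ker\Delta_- .
$$

Suppose that $\mathcal N$ is invertible. The equation $(\Delta_2+B^*\Pi B)\phi=0$ implies $\mathcal N\,\Pi B\phi=0$, and hence $\phi\in\ker\Delta_2$. By eq. (16) the kernels of $L$ and $L_0$ then have equal dimension, and

$$
{\det}'L=e^{\mathcal A}\,\det\mathcal G\;\det\mathcal N\;{\det}'L_0 .\tag{34}
$$

The matrix $\mathcal G$ is the Gram matrix of the zero modes $(\phi,-T^+B\phi)$, so it cancels against $d\nu$ in eq. (12). The net effect of the mixing on the modulus of the weight is the factor

$$
e^{-\mathcal A/2}\,|\det\mathcal N|^{-1/2}.
$$

The same matrix controls the phase. Let $n_-$ count negative eigenvalues. Taking the two Schur complements of $\begin{pmatrix}\Delta_2&B^*\Pi\\ \Pi B&-1\end{pmatrix}$ and using eq. (16), we get

$$
n_-(L)=n_-(\Delta_2)-n_-(\mathcal N).
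$$

As an example take $S^2\times S^2$, which satisfies our assumption, with area forms $\omega_1,\omega_2$. Here $U_-\ge0$, and its kernel is spanned by $\omega_1-\omega_2$. Thus $\ker\Delta_-$ consists of this form times covariantly constant adjoint scalars. Irreducible instantons again receive only the local correction.

For a U(1) field with flux $2\pi n$ through each sphere, $F=\frac12n\Lambda(\omega_1+\omega_2)$ and $F^2=n^2\Lambda^2$. The map $B^*$ sends the normalised form $\omega_1-\omega_2$ to a tensor of squared norm $\lambda^2F^2$, proportional to the difference of the two sphere metrics. This is the Ginsparg-Perry mode [17], on which $\Delta_2=-2\Lambda$. Therefore

$$
\mathcal N=1-\frac{4\pi G\Lambda n^2}{g_c^2}.\tag{35}
$$

This factor enhances the weight while $0<\mathcal N<1$. When $\mathcal N<0$ the negative mode disappears, together with the factor $-i$ that it contributes to the phase [9].

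Eq. (35) can be checked directly. For spheres of areas $(4\pi/\Lambda)e^{\pm x}$, the action (3) is

$$
I=\text{const}-\frac{4\pi}{G\Lambda}\cosh x+\frac{4\pi^2n^2}{g_c^2}\cosh2x .
$$

Its second derivative at $x=0$ is $-4\pi\mathcal N/(G\Lambda)$, which also confirms the normalisation of $B$. Stabilisation by flux is a known classical effect [17]. Eq. (34) adds that no other mode contributes to the non-local part of the mixing correction.

We close this section by relating our result to earlier work. In [3] the frequencies of the SO(4)-invariant modes were summed as $\frac12\sum\omega$, with a prefactor $6\pi^2/g_c^2$, and this roughly halved the tunnelling exponent. Such a sum gives the mass shift of a kink in $1+1$ dimensions. The Gaussian integral about an instanton gives $\frac12\sum\ln\omega^2$ instead, with no such prefactor. Accordingly, eq. (32) does not show the enhancement reported there.

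The absence of a logarithm agrees with the known divergences [10]. In particular, David, Godet, Liu and Pando Zayas found that the $RF^2$ divergence of Einstein-Maxwell theory vanishes. In flat space, one-loop amplitudes with equal helicities are known to be rational [11], which is a perturbative counterpart of our result. Rational amplitudes may still have poles, whereas eq. (2) is local. The locality of $\mathcal A$ is akin to that of the multiplicative anomaly of zeta determinants [18].

## VI. Discussions

We have computed the one-loop effect of metric fluctuations on YM instantons in de Sitter spacetime, exactly in the graviton-gluon mixing. For every gauge group and instanton number it is the factor $e^{-\mathcal A/2}$, with $\mathcal A$ given by eq. (2). The individual eigenvalues depend on the mixing in a non-trivial way, as eq. (33) shows, but their regularised product retains only local terms. Fixed-metric instanton measures on $S^4$ therefore carry over to one-loop quantum gravity. On other Einstein backgrounds without transverse-traceless zero modes, the only addition is the finite matrix $\mathcal N$.

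The coefficients in eq. (2) belong to the gauge and regularisation we have specified. They combine with the couplings of $RF^2$, $(DF)^2$ and $F^4$, which are free parameters of the effective theory. The sign of the gravitational correction on $S^4$ is thus not a low-energy prediction. What no choice of these couplings can alter is the absence of non-local terms, of logarithms, of extra phases, and of all powers of $G/g_c^2\varrho^2$ beyond the second in the exponent.

Our results hold at one loop. They require $g_c^2N\ll1$, and both $\ell$ and $\varrho$ must be large compared with the Planck length. For $k\ge2$, eq. (1) is an identity between densities on the moduli space, and we have not studied the convergence of their integrals.
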